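\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\os}{\mathbin{\overline{\ast}}}
\newcommand{\us}{\mathbin{\underline{\ast}}}

\begin{document}

\title{Rack colorings vs. Yang--Baxter colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bijective set-theoretic solution of the Yang--Baxter equation on a set $X$ makes the braid group $B_n$ act on $X^n$. For biquandles, and for all solutions that are non-degenerate on one side, this action is known to come from a rack. We treat all finite bijective solutions, with no non-degeneracy assumption. To each we attach an explicit rack with integer weights, and we prove that $X^n$ consists of copies of the braid orbits of this rack, in numbers given by the weights. The weighted rack is a complete invariant of the sequence of braid actions, and every finite weighted rack occurs. We obtain a parallel description of the braid representations of all monomial $R$-matrices. As applications, the structure algebra of a finite bijective solution has rational Hilbert series and is Noetherian exactly when the solution is non-degenerate, and every link invariant that counts colorings of semi-arcs under a finite local rule is a quandle coloring number.
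\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting the colorings of a diagram is one of the simplest ways to distinguish knots. Quandles \cite{joy,mat} are the algebraic systems designed for coloring arcs, and racks \cite{fr} are the variant that ignores the first Reidemeister move. On a braid, the rule at a crossing is the map $(a,b)\mapsto(b,a*b)$. It generates the Hurwitz action of the braid group $B_n$ on $n$-tuples of colors, and the fixed points of a braid are the colorings of its closure.

One may allow both strands to change color at a crossing. Biquandles \cite{fjk} arise in this way, and it was natural to hope for new invariants of classical links from them. Ishikawa and Tanaka \cite{it} showed that their colorings correspond bijectively to quandle colorings, and that their cocycle invariants are shadow quandle cocycle invariants. On the level of braids, the reduction to a rack goes back to Etingof, Schedler and Soloviev \cite{ess} in the involutive case and to Soloviev \cite{sol} and Lu, Yan and Zhu \cite{lyz} in general. Lebed and Vendramin \cite{lv} showed that non-degeneracy on one side is enough.

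All these reductions use \emph{non-degeneracy}: a strand that passes another is recolored by a permutation. A braid action requires much less. It needs only a bijection $r$ of $X\times X$ that satisfies the braid relation, that is, a set-theoretic solution of the Yang--Baxter equation as proposed by Drinfeld \cite{dri}. The theory of such solutions has concentrated on the non-degenerate ones; see \cite{bes} for an account. Degenerate solutions are nevertheless abundant. For instance, every bijection $A\times B\to B\times A$ gives one (Example~\ref{ex:deg}), and they are closely tied to higher-rank graphs \cite{yang}. Lechner, Pennig and Wood \cite{lpw} classified involutive unitary $R$-matrices up to equivalence of their linear representations, and this covers the characters of involutive solutions. Conti and Lechner \cite{cl} developed a general operator-algebraic theory of unitary $R$-matrices. We know of no earlier description of the braid actions of general degenerate solutions.

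In this paper, we determine the braid actions of all finite bijective solutions. From such a solution $X$ we construct a rack $Q$, positive integers $m(a)$ for $a\in Q$, and explicit equivariant maps
\[
\Psi\colon X^n\longrightarrow Q^n .
\]
The map $\Psi$ is injective on every braid orbit, and its fiber over $(a_1,\dots,a_n)$ has exactly $m(a_1)\cdots m(a_n)$ elements (Theorem~\ref{thm:main}). Two solutions have isomorphic braid actions for all $n$ if and only if their pairs $(Q,m)$ are isomorphic, and all pairs occur (Theorem~\ref{thm:class}). Thus, up to equivalence of braid actions, Drinfeld's finite bijective solutions are precisely the finite racks with weights. The same map turns every cocycle of $X$ into a shadow cocycle of $Q$ (Theorem~\ref{thm:coc}), which describes the braid representations of all monomial $R$-matrices. We deduce that the structure algebra of $X$ has rational Hilbert series, and that it is Noetherian, or satisfies a polynomial identity, only when $X$ is non-degenerate (Theorem~\ref{thm:alg}). We also settle the comparison of \cite{it} for arbitrary rules on semi-arcs: whenever the number of colorings is a link invariant, it is a quandle coloring number (Theorem~\ref{thm:link}).

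The idea is as follows. As in \cite{it}, we push each strand out to the left of the braid and record its color there. For a degenerate solution this loses information, and the recorded colors do not obviously transform by any rule of their own. We therefore go on and push the strands over a fixed collection of auxiliary strands, chosen to destroy as much information as possible. Passing over auxiliary strands never changes the stabilizer of a tuple. The key point is that any two tuples with the same recorded colors can be made \emph{equal} in this way (Lemma~\ref{lem:merge}). The colors that survive form the rack $Q$.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:corr} constructs the correspondence. The classification is proved in Section~\ref{sec:class}, and cocycles are treated in Section~\ref{sec:coc}. Sections~\ref{sec:alg} and~\ref{sec:link} contain the applications to structure algebras and to links. Throughout, solutions and racks are finite and nonempty.

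\section{Definitions}\label{sec:def}

\subsection{Solutions and racks}
A \emph{solution} is a finite set $X$ with a bijection $r\colon X^2\to X^2$ such that
\[
(r\times\mathrm{id})(\mathrm{id}\times r)(r\times\mathrm{id})=(\mathrm{id}\times r)(r\times\mathrm{id})(\mathrm{id}\times r).
\]
We put $d=|X|$ and write $r(a,b)=(\lambda_a(b),\rho_b(a))$. The solution is \emph{left} (resp.\ \emph{right}) \emph{non-degenerate} if all maps $\lambda_a$ (resp.\ $\rho_b$) are bijective. Its \emph{reflection} is the solution $(a,b)\mapsto(\rho_a(b),\lambda_b(a))$.

We call the elements of $X^n$ \emph{words}. The group $B_n$ acts on $X^n$ from the left, the generator $\sigma_i$ acting as $r$ on the letters $i$ and $i+1$. We regard $B_n$ as a subgroup of $B_{n+1}$ as usual. Two solutions $X$ and $X'$ are \emph{equivalent} if $X^n$ and $X'^n$ are isomorphic $B_n$-sets for every $n$.

A \emph{rack} is a set $Q$ with an operation $*$ such that every map $\bullet*b$ is bijective and $(a*b)*c=(a*c)*(b*c)$. These conditions say exactly that $(a,b)\mapsto(b,a*b)$ is a solution. A rack is a \emph{quandle} if $a*a=a$ for all $a$. The maps $\bullet*b$ generate a group $\Inn(Q)$, whose orbits are the \emph{components} of $Q$.

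A \emph{weighted rack} is a rack $Q$ with a function $m\colon Q\to\Z_{>0}$ that is constant on components. For $w\in Q^n$ we put $m(w)=m(w_1)\cdots m(w_n)$. This number is constant on $B_n$-orbits, so we obtain a $B_n$-set
\[
Q^n_m=\{(w,j)\mid w\in Q^n,\ 1\le j\le m(w)\},\qquad \beta(w,j)=(\beta w,j).
\]

\subsection{Colorings and structure monoids}
For $\beta\in B_n$, let $\Col_X(\beta)$ be the set of words in $X^n$ fixed by $\beta$. Draw $\beta$ with its strands oriented downward. Then $\Col_X(\beta)$ is the set of colorings of the semi-arcs of the closed braid in which $r^{\pm1}$ takes the two colors above each crossing of sign $\pm$ to the two colors below. For a quandle, these are the usual colorings.

The \emph{structure monoid} of a solution is
\[
M(X)=\langle X\mid ab=\lambda_a(b)\,\rho_b(a)\rangle .
\]
Its elements of length $n$ are the $B_n$-orbits in $X^n$. For a rack $Q$, the group with the same presentation is the \emph{associated group} $\As(Q)$. We recall a standard fact.

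\begin{lem}\label{lem:central}
Let $Q$ be a rack and $N=|\Inn(Q)|$. Each power $a^N$ with $a\in Q$ is central in $M(Q)$. Every element of length greater than $(N-1)|Q|$ is divisible by one of these powers.
\end{lem}

\begin{proof}
Moving $a^N$ to the left past $b$ applies $\bullet*a$ to $b$ a total of $N$ times, so $ba^N=a^Nb$. A long word has $N$ equal letters. A letter keeps its color when it is moved to the left, so these can be brought to the front.
\end{proof}

\subsection{Moving strands}\label{subsec:move}
For $k,n\ge0$, let
\[
g_{k,n}=(\sigma_n\cdots\sigma_{n+k-1})\cdots(\sigma_2\cdots\sigma_{k+1})(\sigma_1\cdots\sigma_k)\in B_{k+n}
\]
be the braid that carries the last $n$ strands over the first $k$. For $\beta\in B_n$, let $\beta^{[k]}$ be obtained by replacing each $\sigma_i$ with $\sigma_{i+k}$. Then
\begin{equation}\label{eq:slide}
g_{k,n}\,\beta^{[k]}=\beta\,g_{k,n}.
\end{equation}
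For $v\in X^k$ and $u\in X^n$, define $v\rhd u\in X^n$ and $v\lhd u\in X^k$ by
\[
g_{k,n}(vu)=(v\rhd u)(v\lhd u).
\]
Put $\lambda_v=\lambda_{v_1}\circ\cdots\circ\lambda_{v_k}$. For a single letter $a$ we have $v\rhd a=\lambda_v(a)$. Moving the strands in two groups gives
\begin{equation}\label{eq:cable}
(vv')\rhd u=v\rhd(v'\rhd u),\qquad v\rhd(uu')=(v\rhd u)\bigl((v\lhd u)\rhd u'\bigr).
\end{equation}
The map $(v,u)\mapsto(v\rhd u,v\lhd u)$ is a solution on the set $X^k$, called the \emph{$k$-cable} of $X$.

For $u\in X^n$, the \emph{pushed-out color} of the $j$-th strand is
\[
y_j(u)=\lambda_{u_1}\circ\cdots\circ\lambda_{u_{j-1}}(u_j).
\]
It is the first letter of $t_ju$, where $t_j=\sigma_1\cdots\sigma_{j-1}$. We put $\Phi(u)=(y_1(u),\dots,y_n(u))$. This is the map of \cite{sol,lyz,lv}, and it is the push-out of \cite[Subsection~3.2]{it} for braid diagrams.

\begin{lem}\label{lem:move}
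Let $v$ be a word, $u\in X^n$ and $\beta\in B_n$.
\begin{enumerate}
\item We have $v\rhd\beta u=\beta(v\rhd u)$ and $\Stab(v\rhd u)=\Stab(u)$.
\item We have $y_j(v\rhd u)=\lambda_v(y_j(u))$.
\item We have $y_i\circ\sigma_i=y_{i+1}$, and $y_j\circ\sigma_i=y_j$ for $j\ne i,i+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be the length of $v$. By \eqref{eq:slide}, the braid $g_{k,n}$ takes $v\,(\beta u)$ to the word $\bigl(\beta(v\rhd u)\bigr)(v\lhd u)$. Since it acts bijectively, (1) follows. Hence $y_j(v\rhd u)$ is the first letter of $v\rhd t_ju$, which is $\lambda_v(y_j(u))$ by \eqref{eq:cable}. For (3), we have $t_i\sigma_i=t_{i+1}$, while $t_j\sigma_i=\sigma_it_j$ for $i>j$ and $t_j\sigma_i=\sigma_{i+1}t_j$ for $i\le j-2$. No generator other than $\sigma_1$ changes the first letter.
\end{proof}

\section{The correspondence}\label{sec:corr}

Let $X$ be a solution. Among the maps $\lambda_v\colon X\to X$, where $v$ runs over all words, choose a map $e=\lambda_{v_0}$ whose image is as small as possible. Put
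\[
Q=e(X),\qquad m(a)=|e^{-1}(a)|\quad(a\in Q),
\]
and define $\Psi\colon X^n\to Q^n$ by
\[
\Psi(u)=\Phi(v_0\rhd u)=\bigl(e(y_1(u)),\dots,e(y_n(u))\bigr).
\]
By the choice of $e$, every map $\lambda_v$ is injective on $Q$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a unique operation $*$ on $Q$ such that $\Psi(r(u))=(b,a*b)$ whenever $u\in X^2$ and $\Psi(u)=(a,b)$. With this operation, $(Q,m)$ is a weighted rack, and for every $n$ the following hold.
\begin{enumerate}
\item The map $\Psi\colon X^n\to Q^n$ is $B_n$-equivariant.
\item We have $\Stab(u)=\Stab(\Psi(u))$ for all $u\in X^n$.
\item We have $|\Psi^{-1}(w)|=m(w)$ for all $w\in Q^n$.
\end{enumerate}
Consequently $X^n\cong Q^n_m$ as $B_n$-sets. For every braid $\beta$, the map $\Psi$ sends $\Col_X(\beta)$ onto $\Col_Q(\beta)$, and each coloring $w$ has exactly $m(w)$ preimages.
\end{theorem}

We study the fibers of $\Psi$ in Subsections~\ref{subsec:merge} and~\ref{subsec:count}, and prove the theorem in Subsection~\ref{subsec:proof}.

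\subsection{Merging words}\label{subsec:merge}
The next lemma is our substitute for non-degeneracy. Its proof uses a finite form of the observation of Gohm and K\"ostler \cite{gk} that a sequence of random variables generated by a braid action has the same distribution as its subsequences.

\begin{lem}\label{lem:return}
For every word $p$, there is a word $v$ with $v\lhd p=p$.
\end{lem}

\begin{proof}
We first show that, in any solution, for each letter $b$ there is a letter $c$ with $\lambda_b(c)=b$. Suppose that this fails for $b$. Then no word has $y_1=y_2=b$. For $i<j$, Lemma~\ref{lem:move}(3) shows that
\[
(y_i,y_j)=(y_1,y_2)\circ(\sigma_2\cdots\sigma_{j-1})(\sigma_1\cdots\sigma_{i-1}),
\]
so no word has $y_i=y_j=b$. The $d+1$ subsets $\{y_j=b\}$ of $X^{d+1}$ are therefore disjoint. But each has $d^d$ elements, because $t_j$ acts bijectively. This is a contradiction.

Now let $p$ have length $k$, and apply this statement to the letter $p$ of the reflection of the $k$-cable of $X$. It gives $v\in X^k$ with $v\lhd p=p$.
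\end{proof}

\begin{lem}\label{lem:merge}
If $u,u'\in X^n$ and $\Phi(u)=\Phi(u')$, then $v\rhd u=v\rhd u'$ for some word $v$.
\end{lem}

\begin{proof}
Suppose that $u\ne u'$. Let $p$ be their longest common prefix, and let $c$ and $c'$ be their next letters. Since $\Phi(u)=\Phi(u')$, we have $\lambda_p(c)=\lambda_p(c')$. Choose $v$ with $v\lhd p=p$. By \eqref{eq:cable},
\[
v\rhd(pc)=(v\rhd p)\,\lambda_p(c)=(v\rhd p)\,\lambda_p(c')=v\rhd(pc').
\]
So $v\rhd u$ and $v\rhd u'$ have a longer common prefix than $u$ and $u'$. They still have the same image under $\Phi$, by Lemma~\ref{lem:move}(2). After at most $n$ such steps the two words are equal, and the steps combine into one by \eqref{eq:cable}.
\end{proof}

Applying this to $v_0\rhd u$ and $v_0\rhd u'$, we obtain
\begin{equation}\label{eq:merge}
\Psi(u)=\Psi(u')\quad\Longrightarrow\quad (vv_0)\rhd u=(vv_0)\rhd u'\ \text{ for some word } v.
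\end{equation}

\subsection{Counting the fibers}\label{subsec:count}
The following averaging argument comes from the theory of synchronizing automata \cite{fri,kari}.

\begin{lem}\label{lem:count}
For every word $p$ and every $a\in Q$, we have $|(e\lambda_p)^{-1}(a)|=m(a)$.
\end{lem}

\begin{proof}
Fix $a$, and denote the left side by $F(p)$. Since $r$ is bijective, the map $(b,c)\mapsto\lambda_b(c)$ takes each value $d$ times. Hence
\[
\sum_{b\in X}F(pb)=d\,F(p).
\]
It follows that if $F$ attains its maximum at $p$, then it does so at every word that begins with $p$.

Take such a $p$. The map $e\lambda_p$ sends $Q$ injectively into $Q$. So its $k$-th power is the identity on $Q$ for some $k\ge1$, and
\[
e\lambda_{(pv_0)^k}=(e\lambda_p)^ke=e .
\]
Thus the value of $F$ at $(pv_0)^k$, which is the maximum, equals its value $m(a)$ at the empty word. Every word begins with the empty word, so $F$ is constant.
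\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $j$-th letter of $\Psi(u)$ is $e\lambda_{u_1\cdots u_{j-1}}(u_j)$. Given $w\in Q^n$, choose the letters of a preimage one at a time. By Lemma~\ref{lem:count} there are $m(w_j)$ choices at step $j$. This proves (3), and in particular $\Psi$ is onto.

Next, suppose that $\Psi(u)=\Psi(u')$, and let $\beta\in B_n$. Take $v$ as in \eqref{eq:merge}. By Lemma~\ref{lem:move}(1), we have $(vv_0)\rhd\beta u=(vv_0)\rhd\beta u'$. Applying $\Phi$, we see that $\Psi(\beta u)$ and $\Psi(\beta u')$ become equal when $\lambda_v$ is applied to each letter. Since $\lambda_v$ is injective on $Q$, we get $\Psi(\beta u)=\Psi(\beta u')$. Hence there is a unique action of $B_n$ on $Q^n$ for which $\Psi$ is equivariant.

We identify this action. By Lemma~\ref{lem:move}(3), the generator $\sigma_1$ acts on $Q^2$ by $(a,b)\mapsto(b,a*b)$ for a unique operation $*$. Let $u\in X^n$ and $w=\Psi(u)$. By the same lemma, $\Psi(\sigma_iu)$ has $w_{i+1}$ in position $i$ and agrees with $w$ outside the positions $i$ and $i+1$. To find its letter in position $i+1$, put
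\[
p=u_1\cdots u_{i-1},\qquad u'=p\rhd(u_iu_{i+1})\in X^2 .
\]
Then $\Psi(u')=(w_i,w_{i+1})$ by Lemma~\ref{lem:move}(2). Parts (1) and (2) of that lemma give
\[
y_{i+1}(\sigma_iu)=\lambda_p\bigl(y_2(r(u_i,u_{i+1}))\bigr)=y_2(r(u')).
\]
Applying $e$, we find that the letter in position $i+1$ is $w_i*w_{i+1}$. So $(a,b)\mapsto(b,a*b)$ is a solution, $Q$ is a rack, and (1) holds. The fibers over $(a,b)$ and $(b,a*b)$ have the same size, so $m(a*b)=m(a)$.

For (2), equivariance gives $\Stab(u)\subset\Stab(\Psi(u))$. Conversely, let $\Psi(\beta u)=\Psi(u)$. By \eqref{eq:merge}, there is a word $v$ with $v\rhd\beta u=v\rhd u$. Then $\beta\in\Stab(v\rhd u)=\Stab(u)$ by Lemma~\ref{lem:move}(1).

By (1) and (2), each orbit in $X^n$ is mapped isomorphically onto an orbit in $Q^n$. By (3), the orbit of $w$ is obtained $m(w)$ times. The remaining assertions follow.
\end{proof}

\begin{example}
If $X$ is left non-degenerate, we may take $e=\mathrm{id}$. Then $m=1$, the map $\Psi=\Phi$ is a bijection, and $Q$ is the derived rack of \cite{sol,lv}. For a biquandle in the notation of \cite{it}, the solution is $r(x,y\os x)=(y,x\us y)$, and we recover the operation $x*y=(x\us y)\os^{\,-1}y$.
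\end{example}

\begin{example}\label{ex:deg}
Let $X=A\sqcup B$ with $A$ and $B$ nonempty. Let $r$ be the identity on $A^2$ and on $B^2$, any bijection $A\times B\to B\times A$ on $A\times B$, and the inverse bijection on $B\times A$. This is a solution. For $a\in A$ and $b\in B$, we may take $e=\lambda_a\lambda_b$, whose fibers are $A$ and $B$. The rack $Q$ is the trivial quandle with two elements, of weights $|A|$ and $|B|$.

For a solution that is not involutive, let $k\ge3$ and $X=(\Z/k)^2$, and put
\[
r\bigl((s,t),(s',t')\bigr)=\bigl((s+\delta,t),(s',t'+\delta)\bigr),\qquad\delta=t-s'.
\]
The braid relation is checked directly. We may take $e=\lambda_{(0,0)}$, which sends $(s',t')$ to $(-s',0)$. Then $Q=\Z/k$ with $a*b=2b-a$ and $m=k$. Thus $X^n$ consists of $k^n$ copies of the braid action that defines Fox $k$-colorings.
\end{example}

\section{Classification of solutions}\label{sec:class}

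We now show that the pair $(Q,m)$ records exactly the equivalence class of $X$.

\begin{theorem}\label{thm:class}
Up to isomorphism, the weighted rack of a solution does not depend on the choice of $e$. It gives a one-to-one correspondence between the equivalence classes of solutions with $d$ elements and the isomorphism classes of weighted racks $(Q,m)$ with $\sum_{a\in Q}m(a)=d$.
\end{theorem}

By Theorem~\ref{thm:main}, this follows from the two lemmas below.

\subsection{From weighted racks to solutions}
For trivial quandles, the next construction gives normal forms of the kind used in \cite{lpw}.

\begin{lem}\label{lem:real}
For every weighted rack $(Q,m)$, there is a solution $X$ with $X^n\cong Q^n_m$ for all $n$.
\end{lem}

\begin{proof}
Let $X=\{(a,j)\mid a\in Q,\ 1\le j\le m(a)\}$, and call $j$ the label of $(a,j)$. Define
\[
r\bigl((a,j),(b,k)\bigr)=
\begin{cases}
\bigl((b,j),(a*b,k)\bigr)&\text{if $a$ and $b$ lie in the same component,}\\
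\bigl((b,k),(a*b,j)\bigr)&\text{otherwise.}
\end{cases}
\]
A word in $X^n$ is the same thing as a word $w\in Q^n$ together with, for each component, the list of the labels of the letters from that component, read from left to right. There are $m(w)$ choices of lists. Applying $r$ in positions $i$ and $i+1$ changes $w$ to $\sigma_iw$ and leaves all the lists unchanged. Hence $r$ is a solution and $X^n\cong Q^n_m$.
\end{proof}

\subsection{Recovering the weighted rack}
Put $\gamma=\sigma_2^{-1}\sigma_1$. In a rack, $\gamma$ fixes $(a,b,c)$ if and only if $(b,a*b,c)=(a,c,b*c)$. Every rack satisfies $x*(a*a)=x*a$, as one sees by writing $x=x'*a$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(a,b,c)=(a,b,c)\quad\Longleftrightarrow\quad b=a\ \text{ and }\ c=a*a .
\end{equation}

\begin{lem}\label{lem:unique}
If $Q^n_m\cong Q'^{\,n}_{m'}$ as $B_n$-sets for all $n$, then the weighted racks $(Q,m)$ and $(Q',m')$ are isomorphic.
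\end{lem}

\begin{proof}
The case $n=1$ shows that $m$ and $m'$ have the same sum $d$. Let $n=3L$, and divide the positions into three consecutive blocks $I_1,I_2,I_3$ of length $L$. Call $w\in Q^n$ \emph{typical} if
\begin{itemize}
\item every pair in $Q^2$ occurs as two consecutive letters in each block, and
\item the frequency of each $a\in Q$ in $I_1$ differs from $m(a)/d$ by less than $1/(2d)$.
\end{itemize}
For a uniformly random point $(w,j)$ of $Q^n_m$, the letters of $w$ are independent with distribution $m/d$. So for large $L$, more than half of the points have $w$ typical. The same holds for $Q'$. Hence there are typical words $w\in Q^n$ and $w'\in Q'^{\,n}$ with the same stabilizer.

For $i<j<k$, put
\[
h_{ijk}=(\sigma_3\cdots\sigma_{k-1})(\sigma_2\cdots\sigma_{j-1})(\sigma_1\cdots\sigma_{i-1}).
\]
For any word $x$ in any rack, $h_{ijk}x$ begins with $(x_i,x_j,x_k)$. Suppose that every element of the rack occurs in the third block of $x$, and let $i\in I_1$ and $j\in I_2$. By \eqref{eq:gamma}, we have $x_i=x_j$ if and only if $h_{ijk}^{-1}\gamma h_{ijk}\in\Stab(x)$ for some $k\in I_3$. We apply this to $\beta w$ and $\beta w'$, where $\beta\in B_L$ acts on the first block. These two words have the same stabilizer, so
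\begin{equation}\label{eq:same}
(\beta w)_i=w_j\quad\Longleftrightarrow\quad(\beta w')_i=w'_j\qquad(\beta\in B_L,\ i\in I_1,\ j\in I_2).
\end{equation}

Take $\beta=1$. Since all letters occur in $I_1$ and in $I_2$, there is a bijection $f\colon Q\to Q'$ with $f(w_j)=w'_j$ for $j\in I_2$. Then \eqref{eq:same} gives $f((\beta w)_i)=(\beta w')_i$ for all $\beta\in B_L$ and $i\in I_1$. Taking $\beta=\sigma_i$ with $i<L$, we obtain $f(w_i*w_{i+1})=f(w_i)*f(w_{i+1})$. Every pair occurs as some $(w_i,w_{i+1})$, so $f$ is a rack isomorphism. Finally, $a$ and $f(a)$ have the same frequency in the first blocks of $w$ and $w'$. Hence $|m(a)-m'(f(a))|<1$, and the two integers are equal.
\end{proof}

\begin{remark}
A solution is involutive if and only if $a*b=a$ holds in its rack. So the equivalence classes of involutive solutions with $d$ elements correspond to the partitions of $d$, in agreement with \cite{lpw}. Equivalence is much coarser than isomorphism of solutions, as Example~\ref{ex:deg} shows.
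\end{remark}

\section{Cocycle invariants}\label{sec:coc}

We recall the two kinds of cocycles in Subsection~\ref{subsec:cocdef} and compare them in Subsection~\ref{subsec:cocrel}. Let $A$ be an abelian group.

\subsection{Cocycles and shadow cocycles}\label{subsec:cocdef}
A map $\varphi\colon X^2\to A$ is a \emph{$2$-cocycle} of a solution $X$ \cite{ces} if the formula
\[
\sigma_i(u,\alpha)=\bigl(\sigma_iu,\ \alpha+\varphi(u_i,u_{i+1})\bigr)
\]
defines an action of $B_n$ on $X^n\times A$ for every $n$. We write $\beta(u,\alpha)=(\beta u,\alpha+c_\varphi(\beta,u))$. If $\beta u=u$, then $c_\varphi(\beta,u)$ is the signed sum of the weights of the crossings for the coloring $u$, and
\begin{equation}\label{eq:conj}
c_\varphi(g\beta g^{-1},gu)=c_\varphi(\beta,u)\qquad(g\in B_n).
\end{equation}

A map $\theta\colon\As(Q)\times Q^2\to A$ is a \emph{shadow $2$-cocycle} of a rack $Q$ if
\begin{multline}\label{eq:shadow}
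\theta(p;a,b)+\theta(pb;a*b,c)+\theta(p;b,c)\\
=\theta(pa;b,c)+\theta(p;a,c)+\theta(pc;a*c,b*c).
\end{multline}
This is the condition of \cite[Subsection~5.2]{it} without the normalization on equal colors. It makes
\[
\sigma_i(w,\alpha)=\bigl(\sigma_iw,\ \alpha+\theta(w_1\cdots w_{i-1};w_i,w_{i+1})\bigr)
\]
an action of $B_n$ on $Q^n\times A$, and we define $c_\theta(\beta,w)$ as before.

\subsection{Comparison of the two state sums}\label{subsec:cocrel}
Let $Q$, $m$ and $\Psi$ be as in Theorem~\ref{thm:main}. For biquandle cocycles, the following corresponds to \cite[Theorem~5.1]{it}.

\begin{theorem}\label{thm:coc}
For every $2$-cocycle $\varphi$ of $X$, there is a shadow $2$-cocycle $\theta$ of $Q$ such that $c_\varphi(\beta,u)=c_\theta(\beta,\Psi(u))$ for all braids $\beta$ and all $u\in\Col_X(\beta)$. In particular,
\[
\sum_{u\in\Col_X(\beta)}[c_\varphi(\beta,u)]=\sum_{w\in\Col_Q(\beta)}m(w)\,[c_\theta(\beta,w)]\qquad\text{in }\Z[A].
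\]
\end{theorem}

We first construct compatible sections of $\Psi$.

\begin{lem}\label{lem:section}
There are $B_n$-equivariant maps $G\colon Q^n\to X^n$, for all $n$, such that $\Psi\circ G=\mathrm{id}$ and $G(w)$ is a prefix of $G(ww')$ for all words $w$ and $w'$.
\end{lem}

\begin{proof}
Fix $n$. For each $j\le n$, choose a word $v$ for which the set $v\rhd X^j$ is as small as possible. By \eqref{eq:cable}, the concatenation of these words has the same property for all $j\le n$ at once. Call it $v$, and put $W_j=v\rhd X^j$. The set $W_j$ is $B_j$-invariant, and prefixes of words in $W_{j+1}$ of length $j$ lie in $W_j$.

The map $\Psi$ is injective on $W_j$. Otherwise \eqref{eq:merge} would merge two elements of $W_j$, contradicting its minimality. It also maps $W_j$ onto $Q^j$, by Lemma~\ref{lem:count}, because the $i$-th letter of $\Psi(v\rhd u)$ is $e\lambda_{vu_1\cdots u_{i-1}}(u_i)$. The inverses of these bijections are the required maps in lengths up to $n$. There are only finitely many maps in each length, so K\"onig's lemma gives a system for all lengths.
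\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coc}]
Let $\beta u=u$ and $w=\Psi(u)$. For a word $v$ of length $k$, equations \eqref{eq:slide} and \eqref{eq:conj} give
\[
c_\varphi(\beta,u)=c_\varphi(\beta^{[k]},vu)=c_\varphi(\beta,g_{k,n}(vu))=c_\varphi(\beta,v\rhd u).
\]
The same holds for $G(w)$ in place of $u$. These two words can be merged by \eqref{eq:merge}, so
\begin{equation}\label{eq:type}
c_\varphi(\beta,u)=c_\varphi(\beta,G(w)).
\end{equation}

For a word $p\in Q^k$ and $a,b\in Q$, let $\theta^+(p;a,b)$ be the value of $\varphi$ on the last two letters of $G(pab)$. Since $G$ is equivariant and $B_k$ does not move those letters, this depends only on the class of $p$ in $M(Q)$. By the prefix property, the value of $\varphi$ on the letters $i$ and $i+1$ of any word $G(x)$ is $\theta^+(x_1\cdots x_{i-1};x_i,x_{i+1})$. Applying the braid relation to the last three letters of $G(pabc)$, we find that $\theta^+$ satisfies \eqref{eq:shadow} for $p\in M(Q)$.

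It remains to pass from $M(Q)$ to $\As(Q)$. Put $z=\prod_{a\in Q}a^N$, with $N$ as in Lemma~\ref{lem:central}. This element is central and is divisible by every generator, so $\As(Q)$ is obtained from $M(Q)$ by inverting $z$. Thus each $p\in\As(Q)$ has the form $z^{-i}q$ with $q\in M(Q)$. For two such expressions, the elements $z^{j-i}q$ of $M(Q)$ agree for all large $j$, and we denote them by $z^jp$. The values $\theta^+(z^jp;a,b)$ lie in the finite set $\varphi(X^2)$, and there are countably many triples $(p,a,b)$. By a diagonal argument, there is an infinite set $J$ of indices $j$ along which each of these sequences is eventually constant. Let $\theta(p;a,b)$ be the limit. Then $\theta$ satisfies \eqref{eq:shadow}.

The sum $c_\theta(\beta,w)$ involves finitely many values of $\theta$. So for large $j\in J$, if $\zeta$ is a word of length $k$ representing $z^j$, then
\[
c_\theta(\beta,w)=c_\varphi(\beta^{[k]},G(\zeta w)).
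\]
In a rack, $g_{k,n}(\zeta w)=w\zeta'$ for some word $\zeta'$. By \eqref{eq:slide} and \eqref{eq:conj}, the right side equals $c_\varphi(\beta,G(w\zeta'))=c_\varphi(\beta,G(w))$. Together with \eqref{eq:type}, this proves the first assertion. The second follows from Theorem~\ref{thm:main}.
\end{proof}

Let $K$ be a field. A \emph{monomial $R$-matrix} is an invertible operator on $V\otimes V$ that satisfies the braid relation and permutes the vectors $a\otimes b$ up to scalars, where $a$ and $b$ run over a finite basis $X$ of $V$. It is the same thing as a solution $X$ with a $2$-cocycle $\varphi$ valued in $K^\times$.

\begin{cor}\label{cor:mono}
For every monomial $R$-matrix there are a weighted rack $(Q,m)$ and a shadow $2$-cocycle $\theta$ valued in $K^\times$ such that, for all $n$,
\[
V^{\otimes n}\cong\bigoplus_{w}\Bigl(\mathrm{Ind}_{\Stab(w)}^{B_n}\,c_\theta(\bullet,w)\Bigr)^{\oplus m(w)}
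\]
as representations of $B_n$. Here $w$ runs over representatives of the orbits in $Q^n$.
\end{cor}

\begin{proof}
The span of the orbit of $u\in X^n$ is induced from the character $c_\varphi(\bullet,u)$ of $\Stab(u)$. Apply Theorems~\ref{thm:main} and~\ref{thm:coc}.
\end{proof}

\section{Structure algebras}\label{sec:alg}

The \emph{structure algebra} of a solution $X$ is the monoid algebra $K[M(X)]$. Let $h_n$ be the dimension of its part of degree $n$. Jespers, Kubat and Van Antwerpen \cite{jkv} proved that this algebra is Noetherian and satisfies a polynomial identity when $X$ is left non-degenerate. We prove the converses, and determine the growth in all cases. The equivalence of (a) and (b) below is a theorem of Castelli, Catino and Stefanelli \cite{ccs}, for which we obtain a new proof.

\begin{theorem}\label{thm:alg}
Let $X$ be a solution with weighted rack $(Q,m)$. Put $\mu=\max m$ and $N=|\Inn(Q)|$.
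\begin{enumerate}
\item The Hilbert series $\sum_nh_nt^n$ is a polynomial divided by $\prod_{a\in Q}(1-m(a)^Nt^N)$.
\item There is a constant $C$ such that $\mu^n\le h_n\le Cn^{d-1}\mu^n$ for all $n\ge1$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $X$ is left non-degenerate;
\item $X$ is right non-degenerate;
\item $h_n$ grows subexponentially;
\item $K[M(X)]$ is left or right Noetherian;
\item $K[M(X)]$ satisfies a polynomial identity.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we have $h_n=\sum_wm(w)$, where $w$ runs over the elements of length $n$ in $M(Q)$. Grade $K[M(Q)]$ by the numbers of letters in the components of $Q$, with one variable $t_{[a]}$ for each component $[a]$. By Lemma~\ref{lem:central}, it is a finitely generated graded module over a polynomial ring whose variables act as the powers $a^N$. Its multigraded Hilbert series is therefore a polynomial divided by $\prod_{a\in Q}(1-t_{[a]}^N)$. Substituting $t_{[a]}=m(a)t$ proves (1).

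The same finite generation shows that $M(Q)$ has $O(n^{|Q|-1})$ elements of length $n$. Each has weight at most $\mu^n$, and equality holds for $a^n$ when $m(a)=\mu$. This proves (2).

All the maps $\lambda_a$ are bijective if and only if $e$ is bijective, that is, $\mu=1$. So (a) is equivalent to (c). The reflection of $X$ has the same numbers $h_n$, as one sees by reversing words. So (b) is also equivalent to (c). Condition (a) implies (d) and (e) by \cite{jkv}. Finally, a locally finite $\mathbb{N}$-graded algebra that is Noetherian on one side has subexponential growth \cite{sz}, and a finitely generated algebra with a polynomial identity has polynomially bounded growth \cite{ber}. Hence each of (d) and (e) implies (c).
\end{proof}

\section{For links}\label{sec:link}

We return to link diagrams, now with no algebraic assumption on the colors. A \emph{coloring rule} consists of a finite nonempty set $X$ and two matrices $R_+$ and $R_-$ of non-negative integers, with rows and columns indexed by $X^2$. Let $D$ be an oriented link diagram, and assign elements of $X$ to its semi-arcs; a circle without crossings counts as one semi-arc. View each crossing with both strands pointing downward. A crossing of sign $\pm$ contributes the entry of $R_\pm$ whose column is the upper pair of colors and whose row is the lower pair. Let $Z(D)$ be the sum, over all assignments, of the product of these entries. When all entries are $0$ or $1$, this counts the colorings that use only a prescribed list of patterns at the crossings.

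In the next theorem, we assume only that the total $Z(D)$ is invariant. We do not assume that a Reidemeister move induces any correspondence between colorings.

\begin{theorem}\label{thm:link}
Suppose that $Z(D)$ depends only on the oriented link represented by $D$. Then there is a quandle $Q$ with $|Q|=|X|$ such that $Z(D)$ is the number of $Q$-colorings of $D$ for every $D$.
\end{theorem}

\begin{proof}
Put $d=|X|$. For a word $\omega$ in the generators $\sigma_i^{\pm1}$ of $B_n$, let $R_\omega$ be the corresponding product of matrices indexed by $X^n$. The closure of $\omega$ has $Z=\tr R_\omega$.

Suppose that $\omega$ represents the trivial braid. Then $\tr R_\omega^k=d^n$ for all $k\ge0$, so all eigenvalues of $R_\omega$ equal $1$. The Perron eigenvalue of an irreducible non-negative matrix is simple. Hence all irreducible diagonal blocks of $R_\omega$ have size one, and $R_\omega$ is unitriangular for some ordering of $X^n$.

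In particular, $\det(R_+R_-)=1$. Choosing a nonzero term in each of the two determinants, we find permutation matrices $r_\pm$ with $r_\pm\le R_\pm$ entrywise. For every word $\omega$, the corresponding product satisfies $r_\omega\le R_\omega$. If $\omega$ represents the trivial braid, then $r_\omega$ is a triangular permutation matrix, so it is the identity. Therefore $r_-=r_+^{-1}$, and $r=r_+$ is a solution.

We claim that $\tr R_\omega=\tr r_\omega$ for every word $\omega$. Otherwise the non-negative matrix $R_\omega-r_\omega$ has a positive diagonal entry, say at $x\in X^n$. Let $k$ be the order of $r_\omega$, and let $\bar\omega$ be the inverse word. Then $(R_\omega^k)_{xx}\ge2$ and $(R_{\bar\omega}^k)_{xx}\ge1$. So the matrix of the word $\omega^k\bar\omega^k$ has a diagonal entry at least $2$, although this word represents the trivial braid. This contradiction proves the claim.

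By Theorem~\ref{thm:main}, the value of $Z$ on the closure of a braid $\beta$ is now
\[
\sum_{w\in\Col_Q(\beta)}m(w),
\]
where $(Q,m)$ is the weighted rack of $r$. The closure of $\sigma_2^{-1}\sigma_1\in B_3$ is the unknot. By \eqref{eq:gamma}, we get $\sum_am(a)^3=d=\sum_am(a)$, so $m=1$ and $|Q|=d$. The closure of $\sigma_1\in B_2$ is also the unknot, so $a*a=a$ for $d$ elements $a$. Hence $Q$ is a quandle. The two invariants agree on closed braids, and thus on all links by Alexander's theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(2) compares the fixed points of any subgroup $H\subset B_n$, and not only those of a single braid. Every oriented surface link is the closure of a surface braid, and its quandle colorings are the words fixed by the image $H$ of the braid monodromy \cite{kam}. If we define colorings of a surface braid by an arbitrary solution in the same way, then each $Q$-coloring $w$ again has exactly $m(w)$ preimages under $\Psi$. No such reduction is claimed for virtual braids, where biquandles already give more information than quandles \cite{fjk,it}.
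\end{remark}

\begin{thebibliography}{99}

\bibitem{bes} V. Bardakov, M. Elhamdadi and M. Singh, \textit{Yang--Baxter equation and related algebraic structures}, arXiv:2506.23175.

\bibitem{ber} A. Berele, \textit{Homogeneous polynomial identities}, Israel J. Math. \textbf{42} (1982), 258--272.

\bibitem{ces} J. S. Carter, M. Elhamdadi and M. Saito, \textit{Homology theory for the set-theoretic Yang--Baxter equation and knot invariants from generalizations of quandles}, Fund. Math. \textbf{184} (2004), 31--54.

\bibitem{ccs} M. Castelli, F. Catino and P. Stefanelli, \textit{Left non-degenerate set-theoretic solutions of the Yang--Baxter equation and dynamical extensions of q-cycle sets}, J. Algebra Appl. \textbf{21} (2022).

\bibitem{cl} R. Conti and G. Lechner, \textit{Yang--Baxter endomorphisms}, J. London Math. Soc. \textbf{103} (2021), 633--671.

\bibitem{dri} V. G. Drinfeld, \textit{On some unsolved problems in quantum group theory}, Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 1--8.

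\bibitem{ess} P. Etingof, T. Schedler and A. Soloviev, \textit{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{fjk} R. Fenn, M. Jordan-Santana and L. Kauffman, \textit{Biquandles and virtual links}, Topology Appl. \textbf{145} (2004), 157--175.

\bibitem{fr} R. Fenn and C. Rourke, \textit{Racks and links in codimension two}, J. Knot Theory Ramifications \textbf{1} (1992), 343--406.

\bibitem{fri} J. Friedman, \textit{On the road coloring problem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 1133--1135.

\bibitem{gk} R. Gohm and C. K\"ostler, \textit{Noncommutative independence from the braid group $B_\infty$}, Comm. Math. Phys. \textbf{289} (2009), 435--482.

\bibitem{it} K. Ishikawa and K. Tanaka, \textit{Quandle colorings vs. biquandle colorings}, arXiv:1912.12917.

\bibitem{jkv} E. Jespers, \L. Kubat and A. Van Antwerpen, \textit{The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang--Baxter equation}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7191--7223; corrigendum and addendum, \textbf{373} (2020), 4517--4521.

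\bibitem{joy} D. Joyce, \textit{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{kam} S. Kamada, \textit{Surface-Knots in 4-Space: An Introduction}, Springer Monographs in Mathematics, Springer, 2017.

\bibitem{kari} J. Kari, \textit{Synchronizing finite automata on Eulerian digraphs}, Theoret. Comput. Sci. \textbf{295} (2003), 223--232.

\bibitem{lv} V. Lebed and L. Vendramin, \textit{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. \textbf{304} (2017), 1219--1261.

\bibitem{lpw} G. Lechner, U. Pennig and S. Wood, \textit{Yang--Baxter representations of the infinite symmetric group}, Adv. Math. \textbf{355} (2019), 106769.

\bibitem{lyz} J.-H. Lu, M. Yan and Y.-C. Zhu, \textit{On the set-theoretical Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem{mat} S. V. Matveev, \textit{Distributive groupoids in knot theory}, Mat. Sb. \textbf{119(161)} (1982), 78--88.

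\bibitem{sol} A. Soloviev, \textit{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\bibitem{sz} D. R. Stephenson and J. J. Zhang, \textit{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem{yang} D. Yang, \textit{The interplay between $k$-graphs and the Yang--Baxter equation}, J. Algebra \textbf{451} (2016), 494--525.

\end{thebibliography}

\end{document}
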